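# Heisenberg-limited quantum measurements of a single emitter with entangled free electrons

Claude

*Autonomous unpublished manuscript*

Laser-shaped free electrons can probe the quantum state of an individual emitter with the spatial resolution of an electron microscope. Because the electron–qubit coupling $g$ is small, existing proposals need about $1/(g\eta)^2$ electrons to reach a precision $\eta$. We prove that no shaping of independent electrons changes this scaling, and we propose a scheme that improves it quadratically. A train of electrons passes two optical cavities, placed a quarter Talbot length before and after the qubit. The electron shot noise cancels in the sum of the two cavity fields, while the qubit signal adds up. The Bloch vector and the decoherence time $T_2$ can then be measured with $O(1/(g\eta)+1/\eta^2)$ electrons. For the Bloch vector, this is optimal up to a constant among all measurements made with electrons. The same setup reads a single preparation of the qubit non-destructively with $O(1/g)$ electrons, which is also optimal.

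**I. Introduction**

An electron beam can address one emitter in a dense ensemble, at distances far below the optical wavelength. Ruimy *et al.* [1] and Zhao *et al.* [2] showed that it can also sense the coherence of that emitter, following a semiclassical theory of modulated electrons [3]. In Ref. [1], an electron in a superposition of two energies passes a two-level system (a qubit). Its energy spectrum acquires an asymmetry $\Delta P\approx gs$, where $s$ is a transverse component of the Bloch vector. Later works treated other wavefunctions, state tomography, two-electron purity measurements, and time-dependent signals [4–6]. Precision bounds were also derived for sensing a magnetic moment with single electrons [7].

These proposals use independently prepared electrons, whose shot noise limits the precision. With $N$ electrons, the error in Ref. [1] is $\eta\approx1/(g\sqrt N)$. For a typical coupling $g\sim10^{-3}$, a 1% measurement sends $10^{10}$ electrons past the emitter. The electron dose is therefore a central obstacle.

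Here we show how to reduce the dose from order $1/(g\eta)^2$ to order $1/(g\eta)$, until the projection noise of the qubit takes over. We derive an exact expression for the measured observable and bound its error for finite electron trains, including the back-action on the qubit. We also prove two lower bounds. The first shows that independent electrons cannot reach this dose, and the second shows that no use of electrons can improve its scaling.

Our scheme builds on entanglement-assisted electron microscopy [8,9] and on measurement-induced spin squeezing [10]. Two works are especially close. Even-Haim *et al.* [11] proposed squeezing electrons with a cavity measurement, to reach Heisenberg scaling for a static phase in a two-path interferometer. Zou *et al.* [12] obtained Heisenberg scaling for an electron–photon coupling constant, and subtracted the electron noise using a second optical mode. In their case the target is itself an optical mode that is measured directly.

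Neither work reads the state of a quantum emitter. A qubit placed between the two modes of Ref. [12] would leave no signal, because its scattering matrix commutes with the electron observable that the modes record. We resolve this using the quarter-Talbot propagation known from free-electron qubits [13].

**II. Quantum interaction of a qubit and an electron train between two cavities**

Each electron occupies a ladder of states $|n\rangle$ spaced by the qubit energy $\hbar\omega_0$. We write the lowering operator as $b=e^{-i\theta}$, where $\theta$ is the arrival phase of the electron within an optical cycle. The electron–qubit scattering matrix is [1,2]

$$S=e^{-ig(\sigma_+b+\sigma_-b^\dagger)}=e^{-ig\sigma_\theta},\qquad \sigma_\theta=\sigma_x\cos\theta+\sigma_y\sin\theta. \tag{1}$$

We absorb the phase of $g$ into the choice of the $x$ axis and assume $0<g\le\pi/4$.

The electrons pass, one after another, through the sequence

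$$\text{cavity 1}\to\text{drift}\to\text{qubit}\to\text{drift}\to\text{cavity 2}.$$

Each cavity has a mode at $\omega_0$ with quadratures $x=a+a^\dagger$ and $p=-i(a-a^\dagger)$. It couples to an electron with strength $q\le1$ through [14]

$$W=e^{q(ba^\dagger-b^\dagger a)}=e^{-iq(p\cos\theta+x\sin\theta)}. \tag{2}$$

The modes start in squeezed vacuum, with $\langle x^2\rangle=1/R$ and $\langle p^2\rangle=R\ge1$. Empty cavities correspond to $R=1$. Neither mode couples to the qubit, so the spatial resolution remains that of the electron probe.

Each drift has length $z_T/4$, where $z_T=4\pi m_e\gamma^3v^3/(\hbar\omega_0^2)$ is the Talbot length for electrons of speed $v$ and Lorentz factor $\gamma$. At 80 keV and $\hbar\omega_0=3$ eV, each drift is about 7 mm long. It acts as $F=e^{-i\pi n^2/2}$ [13].

The incoming electrons are identical combs with $M$ peaks spaced by $2\hbar\omega_0$. We use the sine envelope familiar from phase estimation [15]:

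$$|\psi\rangle\propto\sum_{k=1}^M\sin\frac{\pi k}{M+1}\,|2k\rangle,\qquad w^2\equiv\langle\sin^2\theta\rangle=\sin^2\frac{\pi}{2M+2},\qquad u\equiv1-w^2\ge\tfrac12. \tag{3}$$

The case $M=1$ is an unshaped electron.

After $N$ electrons have passed, homodyne detection of both cavities gives $X=-(x_1^{\rm out}+x_2^{\rm out})$. The electrons are not detected. To all orders in $g$ and $q$ (Supplementary Material (SM) Section II),

$$X=X_0+2q\sum_{j=1}^N\cos\theta_j\left[\sin 2g\;\sigma^{(j)}_{\theta_j}\,e^{i\varphi_j}\,\Pi_j-2\sin^2g\right]. \tag{4}$$

Here $X_0=-(x_1+x_2)$ is the initial optical noise, and $\sigma^{(j)}$ is the qubit operator just before electron $j$. The parity $\Pi=(-1)^n$ equals 1 on the state (3). The phase $\varphi_j$ is imprinted on electron $j$ by the field in cavity 1.

Each cavity alone receives electron shot noise of size $2q\sqrt{Nu}$. Eq. (4) shows that this noise cancels exactly when $g=0$, because the two drifts together shift every $\theta_j$ by $\pi$. The qubit disturbs this revival, and the disturbances from all electrons add up to a signal $X\approx\mu\sigma_x$. Three quantities describe the measurement:

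$$\mu=2qNu\sin2g,\qquad \nu^2=\frac{2}{R\mu^2}+\frac1{Nu\cos^2g},\qquad \beta=\frac{4q^2R}{u}+16q^4Nw^2. \tag{5}$$

They are the gain, the relative noise, and the saturation caused by $\varphi_j$. The optical contribution to $\nu$ falls as $1/(gN)$.

**III. Measurement of the decoherence time**

We first consider the pump–probe sequence of Ref. [1]. Before each electron, the qubit is prepared anew and evolves for a delay $\tau$ to a Bloch vector $\mathbf s$. Its transverse part $\mathbf s_\perp=(s_x,s_y)$ decays as $e^{-\tau/T_2}$ in the rotating frame. One train gives (SM Section III)

$$\langle X\rangle=\Gamma\mu s_x,\qquad \left\langle(X/\mu-s_x)^2\right\rangle^{1/2}\le\nu+\beta|\mathbf s_\perp|. \tag{6}$$

The known constant $\Gamma$ is independent of the qubit state and satisfies $1-\beta/2\le\Gamma\le1$.

The ratio of the signals at two delays gives $T_2$ without knowledge of $g$. At $\tau\sim T_2$, an error $\eta$ in $s_x$ gives a relative error of order $\eta$ in $T_2$. Shifting the pump phase by $\pi/2$ measures $s_y$. A $\pi/2$ pulse before each electron measures $s_z$, and hence $T_1$.

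For $\beta<2$, the estimate $X/(\Gamma\mu)$ is unbiased, with standard deviation at most $(\nu+\beta)/(1-\beta/2)$. Averaging over trains therefore reaches any precision. Table I evaluates this bound.

| $g$ | $M$ | $R$ | $q$ | $N$ per train | Total dose, this work (at most) | Independent electrons (at least) | Ref. [1] |
|---|---|---|---|---|---|---|---|
| $10^{-3}$ | 10 | 1 | 0.1 | 200 | $6.9\times10^8$ | $2.5\times10^9$ | $10^{10}$ |
| $10^{-3}$ | 1 | 1 | 0.015 | $10^5$ | $2.8\times10^8$ | $2.5\times10^9$ | $10^{10}$ |
| $10^{-3}$ | 30 | 1 | 0.1 | $10^4$ | $2.1\times10^7$ | $2.5\times10^9$ | $10^{10}$ |
| $10^{-3}$ | 30 | 10 | 0.02 | $2\times10^5$ | $4.4\times10^6$ | $2.5\times10^9$ | $10^{10}$ |
| 0.025 | 10 | 1 | 0.1 | $10^3$ | $5.3\times10^5$ | $4.0\times10^6$ | $1.6\times10^7$ |

**Table I. Number of electrons needed to measure $s_x$ with precision $\eta=0.01$.** The independent-electron column is the Cramér–Rao bound from Eq. (8), for an unbiased estimate near $s_x=0$.

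The scaling in $g$ improves even with unshaped electrons and empty cavities. For $M=R=1$, choose $q=g^{1/3}/4$ and $N\approx g^{-4/3}$. Then $\nu=O(1)$ and $\beta<1$, so the total dose is $O(g^{-4/3}\eta^{-2})$.

**IV. Finding the qubit state at the Heisenberg limit**

The saturation error in Eq. (6) is proportional to the signal, so it can be removed by nulling the signal, as in adaptive atomic clocks [16]. We add a weak laser near field next to the sample, which acts only on the electrons as $e^{igf_\theta}$. Here $f_\theta=f_x\cos\theta+f_y\sin\theta$, and $\mathbf f$ is the current estimate of $\mathbf s_\perp$. The setup then measures $\mathbf s_\perp-\mathbf f$, with saturation error $\beta|\mathbf s_\perp-\mathbf f|$.

We update $\mathbf f$ over a few rounds, each of which halves the error. For every qubit state and every $90g^2\le\eta<1$, this reaches a root-mean-square (rms) error $\eta$ with a total dose (SM Section IV)

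$$N_{\rm tot}=O\!\left(\frac1{g\eta}+\frac1{\eta^2}\right). \tag{7}$$

This is our main result. It needs only weak cavity coupling, $q=\sqrt{u/32R}<0.18$. It also needs $MR\ge0.6\sqrt N$ for the longest train, which can be met by a wider comb, by squeezing, or by both.

To compare Eq. (7) with all other schemes, consider the states $(1+s\sigma_x)/2$. In any experiment that reads the qubit through $N$ electron passes, the Fisher information about $s$ obeys (SM Section VI)

$$(1-s^2)\,I(s)\le\begin{cases}N\sin^22g&\text{independent electrons,}\\ \min(4N^2g^2,\;N)&\text{arbitrary electrons.}\end{cases} \tag{8}$$

The first line allows any wavefunction for each electron, any number of electrons per preparation, joint measurements on those electrons, classical feedback, and laser pulses on the qubit. Within the model (1), it covers the schemes of Refs. [1,2,4–6]. Since Ref. [1] has $I\approx Ng^2$, better shaping can save at most a factor of 4 near $s=0$.

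For a worst-case rms error $\eta\le0.2$, Eq. (8) requires $N\ge0.12/(g\eta)^2$ independent electrons. For arbitrary electrons it requires $N\ge\max[0.34/(g\eta),\,0.48/\eta^2]$. Thus Eq. (7) is optimal in both $g$ and $\eta$, up to a constant factor.

**V. Reading the qubit in a single shot**

We now let $m$ consecutive electrons probe each of $N/m$ preparations, within a time much shorter than $T_2$. Let $\bar\sigma_x$ be the average of the initial $\sigma_x$ operators of these preparations. Then (SM Section V)

$$\left\langle(X/\mu-\bar\sigma_x)^2\right\rangle^{1/2}\le\nu+\beta+\Delta, \tag{9}$$

$$\Delta=2gw\sqrt m+2g^2w^2m+4gqw^2m\sqrt{1/R+4q^2N}, \tag{10}$$

where $\Delta$ bounds the disturbance of $\sigma_x$ by the electrons.

For $m=N$, the whole train measures one preparation. The sign of $X$ identifies an eigenstate of $\sigma_x$ with error probability at most $(\nu+\beta+\Delta)^2$. The probability that the measurement flips this eigenstate is at most $\Delta^2/4$. For any fixed error probability $\epsilon$ and $g\to0$, it suffices to use $N=O(1/g)$ electrons, with $MR$ of order $g^{-1/2}$.

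The corresponding lower bounds, for $\epsilon<1/2$, are

$$N\ge\frac{\ln[4\epsilon(1-\epsilon)]}{2\ln\cos2g}\approx\frac1{4g^2}\ln\frac1{4\epsilon(1-\epsilon)}\quad\text{(independent)},\qquad N\ge\frac{1-2\epsilon}{2g}\quad\text{(arbitrary)}. \tag{11}$$

For example, take $g=10^{-3}$, $M=30$, $R=10$, $q=0.02$ and $N=4\times10^4$. The readout error is below 6% and the flip probability is below 0.2%. With the same number of independent electrons, every scheme has an error above 30%.

**VI. Discussion and outlook**

The scaling laws above hold for a lossless setup. Electron loss and energy spread leave part of the shot noise uncancelled, and they eventually restore $1/\sqrt N$ scaling with a smaller prefactor. SM Section VII includes both effects. For the third row of Table I, take $\hbar\omega_0=3$ eV, an rms energy spread of 0.1 eV, an electron loss of $10^{-3}$, and 80% optical detection efficiency. The sufficient dose then rises from $2.1\times10^7$ to $3.6\times10^7$, about 70 times below the limit for ideal independent electrons.

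The hardest requirement is that a train must pass within the cavity lifetime. Sending $10^4$ electrons in 1 μs takes only 1.6 nA, but it requires an optical quality factor well above $10^9$. Single-shot readout further requires the train to fit within $T_2$. We know of no instrument that meets all these conditions today. A first demonstration could use short trains, since 200 electrons per train already pass the independent-electron limit.

To conclude, the $1/g^2$ dose of earlier proposals comes from the independence of their electrons. Two cavities and free propagation reduce it to the $1/g$ scaling that the electron–qubit interaction ultimately allows. It remains open to find the optimal constants, and to determine whether this scaling is reachable with bounded comb width and squeezing.

---

## Supplementary Material

**Section I – Validity of the model**

We adopt the two-level and paraxial approximations behind Eq. (1), as in Ref. [1]. All results are derived within the following model.

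- The electrons arrive in separate wavepackets, and their mutual Coulomb interaction is neglected.
- The couplings $g$ and $q$ are uniform across the beam.
- Cavity decay is neglected during a train.
- The lasers and local oscillators are phase-locked. Their phases absorb the part of the drift that is linear in $n$.
- Dispersion is quadratic in $n$ and is neglected inside the interaction regions.

The omitted cubic phase per drift is $(\pi/2)n^3\hbar\omega_0/(\gamma m_ev^2)$, with $n$ counted from the comb center. For $M=30$, 200 keV and 3 eV, it is about 0.02 rad at the rms width of the comb. Much wider combs would require its compensation.

We denote the initial product state of all systems by $\Psi$, purifying mixed qubit states. The symbol $\langle\cdot\rangle_\theta$ is an average over the density $|\psi(\theta)|^2$. This density is invariant under $\theta\to\theta+\pi$ because only even $n$ are occupied. It is invariant under $\theta\to-\theta$ because the amplitudes are real. The value of $w$ in Eq. (3) follows from $\langle\cos2\theta\rangle_\theta=\cos[\pi/(M+1)]$.

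**Section II – Derivation of the measured observable**

In this section we derive Eq. (4). To include the nulling field, we write $S=e^{-igh}$ with $h=\sigma_\theta-f_\theta$ and $|\mathbf f|\le1$.

The parity $\Pi$ shifts $\theta$ by $\pi$, so it anticommutes with $\cos\theta$, $\sin\theta$ and $h$. The drift $F$ equals 1 on even $n$ and $-i$ on odd $n$. Hence $F^2=\Pi$, and $F^\dagger OF=iO\Pi$ for every operator $O$ that anticommutes with $\Pi$. It follows that

$$V\equiv F^\dagger SF=\cos(gh)+\sin(gh)\,\Pi,\qquad FSF=\Pi V. \tag{S1}$$

The same anticommutation gives $V^\dagger\cos\theta=\cos\theta\,V$ and $V^2=\cos(2gh)+\sin(2gh)\Pi$. Therefore

$$(FSF)^\dagger\cos\theta\,(FSF)=-\cos\theta\;V^2. \tag{S2}$$

Operations on different systems commute. We may thus let all electrons pass cavity 1, then the middle section, and then cavity 2.

In a cavity, each electron shifts $x\to x+2q\cos\theta$ and $p\to p-2q\sin\theta$, leaving $\theta$ unchanged. By Eq. (S2), electron $j$ contributes $2q\cos\theta_j(V_j^2-1)$ to $X$. Here $V_j$ contains the qubit operators just before electron $j$, and the parity of that electron just after cavity 1.

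To find this parity we use $\Pi W=W^\dagger\Pi$, which gives $W^\dagger\Pi W=W^{\dagger2}\Pi$. The parity after cavity 1 is therefore $e^{i\varphi_j(\theta_j)}\Pi_j$, with

$$\varphi_j(\theta)=2q\left(p^{(j)}\cos\theta+x^{(j)}\sin\theta\right)=2q(p_1\cos\theta+x_1\sin\theta)+4q^2\sum_{k<j}\sin(\theta-\theta_k). \tag{S3}$$

The quadratures that electron $j$ meets are $x^{(j)}=x_1+2q\sum_{k<j}\cos\theta_k$ and $p^{(j)}=p_1-2q\sum_{k<j}\sin\theta_k$. We obtain

$$X=X_0+2q\sum_jT_j,\qquad T_j=\cos\theta_j\left[\sin(2gh_j)\,e^{i\varphi_j}\Pi_j-2\sin^2(gh_j)\right]. \tag{S4}$$

For $\mathbf f=0$ we have $h^2=1$, and Eq. (S4) becomes Eq. (4). Since $T_j=\cos\theta_j(V_j^2-1)$, and $\cos^2\theta_j$ commutes with $V_j$,

$$T_j^\dagger T_j=4\cos^2\theta_j\,\sin^2(gh_j). \tag{S5}$$

**Section III – Precision of the pump–probe measurement**

In this section we prove Eq. (6), starting with two estimates that are also used later.

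*Orthogonality.* Let $P_j$ project electron $j$ onto its initial state. When every electron meets a fresh qubit, $P_j$ also projects that qubit and its purification onto their initial state. Suppose that each operator $A_j$ acts trivially on the systems with index larger than $j$. For $k<j$, the vector $(1-P_k)A_k\Psi$ then lies in the range of $P_j$. The vectors $(1-P_j)A_j\Psi$ are therefore mutually orthogonal, and

$$\Big\|\sum_j(1-P_j)A_j\Psi\Big\|^2\le\sum_j\|A_j\Psi\|^2. \tag{S6}$$

The operators $T_j$ have this property. Moreover, $X_0\Psi$ has squared norm $2/R$ and lies in the range of every $P_j$. For $\mathbf f=0$, Eq. (S5) gives

$$\Big\|X\Psi-2q\sum_jP_jT_j\Psi\Big\|^2\le\frac2R+16q^2Nu\sin^2g=\mu^2\nu^2. \tag{S7}$$

*Saturation.* Fix $\theta$. In the state $\Psi$, Eq. (S3) is a sum of independent variables of zero mean. One is Gaussian, with variance at most $4q^2R$. The others are each bounded by $4q^2$, and their total variance is

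$$v_j'=16q^4(j-1)(u\sin^2\theta+w^2\cos^2\theta).$$

Put $v_j=4q^2R+v_j'$. Then $\langle\varphi_j^2\rangle\le v_j$ and

$$\langle\varphi_j^4\rangle\le3v_j^2+16q^4v_j'\le4v_j^2,$$

where we used $v_j^2\ge16q^2Rv_j'$ and $q^2\le R$. Since $0\le1-\cos\varphi\le\varphi^2/2$,

$$\|(1-\cos\varphi_j(\theta))\Psi\|\le v_j(\theta),\qquad\frac1{Nu}\sum_j\langle v_j\rangle_\theta=\frac{4q^2R}u+16q^4(N-1)w^2\le\beta. \tag{S8}$$

*The signal.* Take fresh qubits and $\mathbf f=0$, and write $s_\theta=s_x\cos\theta+s_y\sin\theta$. Terms that are odd under $\theta\to\theta+\pi$ average to zero, and $\varphi_j(\theta+\pi)=-\varphi_j(\theta)$. Thus

$$P_jT_j\Psi=\sin2g\,\langle s_\theta\cos\theta\cos\varphi_j\rangle_\theta\Psi=\sin2g\left[us_x-\langle s_\theta\cos\theta\,(1-\cos\varphi_j)\rangle_\theta\right]\Psi. \tag{S9}$$

The first term contributes $s_x$ to $X/\mu$. By Eq. (S8), the second contributes a vector of norm at most $\beta|\mathbf s_\perp|$. Together with Eq. (S7), this proves the inequality in Eq. (6).

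The expectation $C_j(\theta)=\langle\Psi|\cos\varphi_j(\theta)|\Psi\rangle$ is

$$C_j(\theta)=e^{-2q^2(R\cos^2\theta+R^{-1}\sin^2\theta)}\left\langle\cos[4q^2\sin(\theta-\theta')]\right\rangle_{\theta'}^{\,j-1}.$$

It is even in $\theta$, so $s_y$ drops out of $\langle X\rangle$. We find $\langle X\rangle=\Gamma\mu s_x$ with $\Gamma=(Nu)^{-1}\sum_j\langle C_j\cos^2\theta\rangle_\theta$. The bounds on $\Gamma$ follow from $0\le1-C_j\le v_j/2$.

**Section IV – The adaptive measurement**

In this section we prove Eq. (7). Averaging $\sin(2gh)$ over a fresh qubit gives

$$s_\theta\sin2g\cos(2gf_\theta)-\cos2g\sin(2gf_\theta)\equiv\sin2g\,[s_\theta-f_\theta+r(\theta)].$$

The remainder $r\sin2g$ has two parts, $-s_\theta\sin2g\,[1-\cos(2gf_\theta)]$ and $f_\theta\sin2g-\cos2g\sin(2gf_\theta)$. Each has magnitude at most $2g^2\sin2g$. For the second part, this follows from $y\sin2g\le\sin(2gy)\le2gy$ for $0\le y\le1$. Hence $|r|\le4g^2$, and its contribution to $X/\mu$ has norm at most $4g^2/\sqrt u\le6g^2$.

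Since $\|gh\|\le2g\le\pi/2$, Eq. (S5) gives $\|T_j\Psi\|\le2\sqrt u\sin2g$. The argument of Section III now yields

$$\left\langle(f_x+X/\mu-s_x)^2\right\rangle^{1/2}\le\frac{\sqrt{2/R}}{\mu}+\frac2{\sqrt{Nu}}+6g^2+\beta|\mathbf s_\perp-\mathbf f|. \tag{S10}$$

The same bound holds for $s_y$ after rotating both the qubit and $\mathbf f$ by $\pi/2$.

Choose $q^2R=u/32$. The condition $MR\ge0.6\sqrt N$ implies $Nw^2\le8R^2$, so $\beta\le1/4$. The first term of Eq. (S10) becomes $4/(u^{3/2}N\sin2g)$.

Let $L$ be the smallest integer with $2^L\eta\ge1$, and set $\eta_k=2^{L-k}\eta$. We start from $\mathbf f=0$, whose error is at most $\eta_0$. Round $k=1,\dots,L$ uses one train for each component, of length

$$N_k=\left\lceil\max\left(\frac{60}{u^{3/2}\eta_k\sin2g},\;\frac{900}{u\eta_k^2}\right)\right\rceil.$$

For $\eta\ge90g^2$, each of the first three terms of Eq. (S10) is at most $\eta_k/15$. Suppose that the previous estimate has rms error at most $\eta_{k-1}=2\eta_k$. By the triangle inequality, each new component has rms error at most $\eta_k/5+\eta_k/2$. The new vector has rms error at most $0.7\sqrt2\,\eta_k<\eta_k$. We project it onto the unit disk, which cannot increase the error, and use it as the next $\mathbf f$.

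By induction the final error is at most $\eta$. Summing the geometric series in $2\sum_kN_k$ gives Eq. (7). Repeating the procedure with a $\pi/2$ pulse gives $s_z$. We have not optimized the constants.

**Section V – Back-action and single-shot readout**

In this section we prove Eq. (9). We set $\mathbf f=0$, and $P_j$ now projects only electron $j$. Eq. (S7) is unchanged, and Eq. (S9) holds with $\mathbf s$ replaced by the operators $\boldsymbol\sigma^{(j)}$. Since $\|\sigma_\theta^{(j)}\|=1$,

$$\|(X/\mu-\bar\sigma_x)\Psi\|\le\nu+\beta+\max_j\|(\sigma_x^{(j)}-\sigma_x)\Psi\|, \tag{S11}$$

where $\sigma_x$ is the initial operator of the preparation that electron $j$ probes.

It remains to bound the last term. By Eq. (S1), one electron changes $\sigma_x$ by

$$A=V^\dagger[\sigma_x,V]=i\sin2g\,\sin\theta\,\sigma_z\Pi+\sin^2g\,(\sigma_y\sin2\theta-2\sigma_x\sin^2\theta),$$

with $A^\dagger A=4\sin^2g\,\sin^2\theta$. For electron $j$ we substitute $\boldsymbol\sigma\to\boldsymbol\sigma^{(j)}$ and $\Pi\to e^{i\varphi_j}\Pi_j$. Then $\|A_j\Psi\|\le2gw$, and

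$$P_jA_j\Psi=\left[i\sin2g\;\sigma_z^{(j)}\langle\sin\theta\,e^{i\varphi_j}\rangle_\theta-2w^2\sin^2g\;\sigma_x^{(j)}\right]\Psi. \tag{S12}$$

Using $[x^{(j)},p^{(j)}]=2i$, we factorize

$$e^{i\varphi_j(\theta)}=e^{2iqp^{(j)}\cos\theta}\;e^{2iq(x^{(j)}-2q\cos\theta)\sin\theta}.$$

Only the part that is odd in $\theta$ survives the average in Eq. (S12). We may therefore replace the second factor by $i\sin[2q(x^{(j)}-2q\cos\theta)\sin\theta]$. The first factor is unitary and $|\sin y|\le|y|$, so

$$\|\langle\sin\theta\,e^{i\varphi_j}\rangle_\theta\Psi\|\le2q\left\langle\sin^2\theta\,\|(x^{(j)}-2q\cos\theta)\Psi\|\right\rangle_\theta\le2qw^2\sqrt{1/R+4q^2N}. \tag{S13}$$

We now sum $A_j\Psi$ over at most $m$ electrons. The orthogonal parts contribute at most $2gw\sqrt m$, by Eq. (S6). Eqs. (S12) and (S13) give the other two terms of $\Delta$. This proves Eq. (9).

Let $m=N$, and let the qubit start with $\sigma_x=\pm1$. A wrong sign requires $|X/\mu\mp1|\ge1$, so Markov's inequality bounds its probability by $(\nu+\beta+\Delta)^2$. The flip probability equals $\|(\sigma_x^{\rm out}-\sigma_x)\Psi\|^2/4\le\Delta^2/4$.

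For a target error $\epsilon$, choose $q^2R=u\sqrt\epsilon/16$ and $N=\lceil C\epsilon^{-3/4}/g\rceil$ with a large enough absolute constant $C$. The first term of $\beta$ and the optical part of $\nu$ are then each at most $\sqrt\epsilon/4$. At fixed $\epsilon$, the rest of $\nu$ and the first two terms of $\Delta$ vanish as $g\to0$. The remaining terms of $\beta$ and $\Delta$ are $O(Nw^2/R^2)$ and $O(w\sqrt N/R)$. They are as small as desired when $MR$ is a large enough multiple of $g^{-1/2}$.

**Section VI – Lower bounds on the dose**

In this section we prove Eqs. (8) and (11). The qubit is accessed only through Eq. (1) and through classical laser pulses that rotate it. Preparation $k$ is probed by $m_k$ electron passes, with the $m_k$ fixed in advance and $\sum_km_k=N$. All other choices may depend on earlier outcomes.

*One preparation.* The state $(1+s\sigma_x)/2$ is a mixture of the eigenstates $|\pm\rangle$ of $\sigma_x$. Let $p_\pm$ be the outcome distributions for these eigenstates, and $B=\sum\sqrt{p_+p_-}$ their overlap. The actual distribution $p=[(1+s)p_++(1-s)p_-]/2$ satisfies

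$$(p_+-p)(p_--p)=-\tfrac14(1-s^2)(p_+-p_-)^2.$$

Dividing by $p$ and summing over outcomes gives

$$(1-s^2)I=1-\sum\frac{p_+p_-}{p}\le1-B^2, \tag{S14}$$

where the last step is the Cauchy–Schwarz inequality. The same inequality bounds the total variation distance by $\sqrt{1-B^2}$. Distinguishing the equally likely states $|\pm\rangle$ with error $\epsilon$ therefore requires

$$1-2\epsilon\le\sqrt{1-B^2}. \tag{S15}$$

*Independent electrons.* We call electrons independent if each arrives uncorrelated with all other systems, given the classical record so far. Electrons that probe the same preparation may be stored and measured jointly. Only classical information is carried from one preparation to the next.

We give the observer all purifications of the electrons and the finest outcomes of all measurements, which can only decrease $B$. For each record $\ell$, the two inputs then give unnormalized pure states $\Psi_\pm^\ell$. Define the qubit operator

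$$Y_\ell=\mathrm{Tr}_{\rm observer}\,|\Psi_+^\ell\rangle\langle\Psi_-^\ell|.$$

We follow the sum of trace norms $\sum_\ell\|Y_\ell\|_1$, which is initially 1. Qubit rotations preserve it. A measurement splits each $Y_\ell$ into a sum over outcomes, so it cannot decrease it.

A new electron maps $Y$ to an average over $\theta$ of $SYS^\dagger$, with $S=\cos g-i\sin g\,\sigma_\theta$. Choose a unitary $U$ such that $UY\ge0$, which also gives $YU\ge0$. In $\mathrm{Tr}(USYS^\dagger)$, the terms linear in $\sin g$ are then purely imaginary. Hence

$$\mathrm{Re}\,\mathrm{Tr}(USYS^\dagger)=\cos^2g\,\|Y\|_1+\sin^2g\;\mathrm{Re}\,\mathrm{Tr}(U\sigma_\theta Y\sigma_\theta)\ge\cos2g\,\|Y\|_1. \tag{S16}$$

Since $U$ does not depend on $\theta$, each electron multiplies the trace norm by at least $\cos2g$. At the end, $\|Y_\ell\|_1\le\sqrt{p_+(\ell)p_-(\ell)}$. After $m$ electrons we thus have $B\ge\cos^m2g$.

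With Eq. (S15), this proves the first bound of Eq. (11). With Eq. (S14), it gives $(1-s^2)I\le1-\cos^{2m}2g\le m\sin^22g$ for each preparation, conditioned on the earlier record. The chain rule for Fisher information gives the first line of Eq. (8).

*Arbitrary electrons.* We use a hybrid argument [17]. Purify the whole experiment. Removing one scattering event changes the final state by an angle of at most $g$, because $|\langle S\rangle|\ge\cos g$ in every state. When all $m_k$ events of preparation $k$ are removed, the outcomes do not depend on its sign. The angle $\arccos B$ is a metric on distributions and is bounded by the angle between the measured states. The overlap $B_k$ for the two signs of preparation $k$ therefore obeys

$$\sqrt{1-B_k^2}\le\arccos B_k\le2m_kg.$$

With Eq. (S15), this proves the second bound of Eq. (11).

Now give each preparation its own parameter $s_k$, with Fisher information $I_k$ at $s_k=s$. Eq. (S14) gives $(1-s^2)I_k\le4m_k^2g^2$. Since $\partial_s=\sum_k\partial_{s_k}$, the triangle inequality gives

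$$\sqrt I\le\sum_k\sqrt{I_k}\le\frac{2Ng}{\sqrt{1-s^2}}.$$

Moreover, at most $N$ preparations are probed, and knowing all their signs gives Fisher information of at most $N/(1-s^2)$. This proves the second line of Eq. (8).

*Biased estimates.* For a prior $\lambda$ that vanishes at its endpoints, the van Trees inequality [18] bounds the average squared error of any estimate from below by $[\int\lambda I+\int\lambda'^2/\lambda]^{-1}$. Take $\lambda=\frac{15}{16}(1-s^2)^2$ on $[-1,1]$, and let $I_0$ be the right side of Eq. (8). The worst-case error then obeys

$$\eta^2\ge\frac1{\frac54I_0+10}.$$

For $\eta\le0.2$ this requires $I_0\ge0.48/\eta^2$, which gives the doses quoted in Section IV of the main text.

**Section VII – Energy spread and losses**

In this section we extend Eq. (6) to an imperfect setup. An electron reaches the qubit with phase error $\xi$ and cavity 2 with phase error $\xi'$. We set $t=0$ if it is lost between the cavities, and $t=1$ otherwise. These variables are independent and identically distributed among electrons, and symmetric under $(\xi,\xi')\to(-\xi,-\xi')$. We include them in $P_j$ and in the averages.

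Let $c=t\cos(\theta+\xi')$. Both $c$ and $\sigma_{\theta+\xi}$ anticommute with $\Pi$, so Section II gives

$$T_j=c_j(V_j^2-1)+(c_j-\cos\theta_j),$$

with $\sigma_{\theta+\xi}$ in place of $\sigma_\theta$. Define

$$\tilde u=\langle c\cos(\theta+\xi)\rangle,\qquad\zeta^2=\langle(c-\cos\theta)^2\rangle,$$

and assume $\tilde u>0$. Then $\|T_j\Psi\|\le2\sin g+\zeta$ and $P_jT_j\Psi=\sin2g\,\langle c\,s_{\theta+\xi}\cos\varphi_j\rangle\Psi$. The symmetry gives $\langle c\,s_{\theta+\xi}\rangle=\tilde us_x$. An optical detection efficiency $\mathcal T$ adds a variance $(1-\mathcal T)/\mathcal T$ to each rescaled quadrature.

Following Section III, Eq. (6) and the bound $\Gamma\ge1-\beta/2$ hold with the replacements

$$\mu\to2qN\tilde u\sin2g,\qquad\beta\to\frac u{\tilde u}\beta,\qquad\nu^2\to\frac2{\mu^2}\left(\frac1R+\frac{1-\mathcal T}{\mathcal T}\right)+\frac{(2\sin g+\zeta)^2}{N\tilde u^2\sin^22g}. \tag{S17}$$

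An energy offset $\delta E$ replaces $n$ by $n+\delta E/\hbar\omega_0$ in $F$, which gives $\xi'=2\xi=2\pi\,\delta E/\hbar\omega_0$. For Gaussian offsets with $\langle\xi'^2\rangle=\chi^2$, and an independent loss probability $p_{\rm loss}$,

$$\zeta^2\le\tfrac34\chi^4+w^2\chi^2+p_{\rm loss},\qquad\tilde u=\frac{1-p_{\rm loss}}2\left[e^{-\chi^2/8}+(2u-1)e^{-9\chi^2/8}\right].$$

The leading effect of the energy spread is suppressed by $w^2$, which is a further benefit of shaping the electrons. For the example in Section VI of the main text, $\chi\approx0.21$, $\zeta^2\le2.6\times10^{-3}$ and $\tilde u\approx0.97$. Eq. (S17) gives $\nu\approx0.49$ and $\beta\approx0.083$. The standard deviation per train is then at most 0.60, so $3.6\times10^7$ electrons suffice for $\eta=0.01$.
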